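\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\M}{\mathcal M}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf The Global Dual Phase of Non-Abelian\\[2mm] Pre-Big-Bang Cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\begin{abstract}
We describe the whole dual phase of a homogeneous string cosmology under non-Abelian and Poisson-Lie T-duality. For any dynamics, the directions which inflate at a generic point lie in an Abelian subalgebra. This excludes a global pre-big-bang phase dual to a curved four-dimensional FLRW universe. Near a Kasner-like singularity, every observer sees an Abelian dual of the original model. In ten dimensions a global pre-big-bang phase does exist: the dual of an isotropic collapse of $SU(2)^3$ has exactly three inflating and six shrinking dimensions almost everywhere.
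\end{abstract}

\section{Introduction}

The Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) models account for the observed universe, but they begin with a singularity and need an early period of inflation. String theory suggests where this period may come from. Abelian T-duality inverts the scale factor of a spatially flat solution. Together with time reversal, it turns a decelerated expansion after the big bang into an accelerated expansion before it. This is the pre-big-bang scenario of Gasperini and Veneziano \cite{V,GV}. Its recent developments, which include corrections of all orders in $\alpha'$ \cite{HZ,GV23}, still rely on flat spatial sections.

When space is curved, the isometries do not commute and one has to use non-Abelian T-duality \cite{OQ,GRV}. Bossard and Mohammedi \cite{BM} applied it to the closed radiation universe. They found a pre-big-bang behaviour in the zone $r\ll h(t)$, where $r$ is the dual radial coordinate and $\sqrt h$ is the original scale factor. In the opposite zone they observed that one direction grows while two shrink. They left the global problem open, because the dual is inhomogeneous and has no single Hubble function. They also excluded the open universe, and reported that Poisson-Lie duality \cite{KS} gave backgrounds too involved to interpret.

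Much has been learned since about the dual backgrounds themselves. Poisson-Lie duality is compatible with the string equations in great generality \cite{BM2,SV}. The duals of Bianchi models with tracefull structure constants solve generalized supergravity \cite{HKO}, and many further duals have been computed \cite{HP}. Penrose limits \cite{Kunze} and infinite distance limits \cite{DLR} of particular duals have been examined, as have the singularities of time-dependent deformations of the three-sphere \cite{CK}. To our knowledge, none of these works determines where, and in how many directions, a general dual background inflates.

We answer this question for all groups and all Poisson-Lie duals. First, we bound the number of inflating directions by the largest dimension of an Abelian subalgebra. The bound is sharp and uses no equation of motion. It shows that the restriction to a small zone in \cite{BM} cannot be removed in four dimensions. Second, we find the limiting geometry along every causal curve which approaches a Kasner-like singularity. Third, we show that the dual of an isotropic collapse of a compact semisimple group is a global pre-big-bang phase in as many dimensions as the rank of the group. For nine spatial dimensions this rank is necessarily three.

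Section 2 recalls the duality transformations in a form which is valid on the whole dual space. The bound is derived in section 3, and the approach to the singularity is treated in section 4. The global pre-big-bang solutions are constructed in section 5. Section 6 discusses the results and their limits.

\section{String effective action and T-dualities}

We work in $d+1$ dimensions with the conventions of \cite{BM}. The action is
\be
S=\int d^{d+1}X\sqrt{-G}\,e^{-\Ph}\Big[R+(\partial\Ph)^2-\tfrac1{12}\mathsf H^2\Big]+S_{\rm mat},\qquad \mathsf H=dB .
\ee
For sources without dilaton charge, the equations of motion are
\begin{align}
\bar\beta^{(G)}_{MN}&\equiv R_{MN}+\nabla_M\partial_N\Ph-\tfrac14\mathsf H_{MPQ}\mathsf H_N{}^{PQ}=e^{\Ph}T^{(G)}_{MN},\nonumber\\
\bar\beta^{(B)}_{MN}&\equiv-\tfrac12\nabla^P\mathsf H_{MNP}+\tfrac12\mathsf H_{MNP}\partial^P\Ph=e^{\Ph}T^{(B)}_{MN},\label{eom}\\
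E&\equiv R+2\nabla^2\Ph-(\partial\Ph)^2-\tfrac1{12}\mathsf H^2=0 .\nonumber
\end{align}
Let $\mathsf G$ be a connected Lie group of dimension $d$, with Lie algebra $\fg$, structure constants $f^c_{ab}$ and invariant one-forms $e^a$. A homogeneous cosmology on $\mathsf G$ is given by
\be
ds^2=-dt^2+\gamma_{ab}(t)e^ae^b,\qquad B=\tfrac12 b_{ab}(t)\,e^a\wedge e^b,\qquad \Ph=\Ph(t).
\label{orig}
\ee
Its non-Abelian dual has coordinates $y\in\fg^*$, metric $-dt^2+\tilde g$, and
\be
\tilde g+\tilde B=(\gamma+b+F)^{-1},\qquad \tilde\Ph=\Ph-\ln\det(\gamma+b+F),\qquad F_{ab}(y)=f^c_{ab}y_c .
\label{natd}
\ee
We shall use the following result of \cite{BM1}, in the form given in section 2 of \cite{BM}. If $f^a_{ab}=0$, then $E$ is invariant under (\ref{natd}), and the dual coefficients $(\bar\beta^{(\tilde G)},\bar\beta^{(\tilde B)})$ are the image of $(\bar\beta^{(G)},\bar\beta^{(B)})$ under the differential of the map $(G,B)\mapsto(\tilde G,\tilde B)$. This result is needed only in section 5.

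Both (\ref{orig}) and (\ref{natd}) are instances of the Poisson-Lie construction \cite{KS,vU,SV}, which we now recall. Let $D$ be a connected Lie group whose Lie algebra $\fd$ has dimension $2d$ and carries an invariant pairing $\la\,,\ra$ of signature $(d,d)$. A generalized metric is a positive definite form $\M_t$ on $\fd$ which coincides with its inverse when $\fd^*$ is identified with $\fd$ by the pairing. The Cauchy-Schwarz inequality then reads
\be
\la u,v\ra^2\le \M_t(u,u)\,\M_t(v,v).
\label{CS}
\ee
Choose a closed subgroup $L$ whose Lie algebra $\fl$ is Lagrangian, that is, isotropic and of dimension $d$. Space is the manifold $\Sigma=D/L$. At the point $x=kL$, the infinitesimal action $\varrho_x:\fd\to T_x\Sigma$ is onto and has kernel $\fl_x=\Ad_k\fl$. Since $\fl_x$ is its own orthogonal, the pairing identifies it with $T^*_x\Sigma$. The space-time metric is $-dt^2+g_t$, where
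\be
g_t(V,V)=\min_{\varrho_x(w)=V}\M_t(w,w),\qquad\text{equivalently}\qquad g_t^{-1}(x)=\M_t\big|_{\fl_x}.
\label{metric}
\ee
Different choices of $L$, with the same $\M_t$, give the mutually dual backgrounds. We call each of them a \emph{dual frame}. In (\ref{metric}) all the time dependence is in $\M_t$ and all the space dependence is in $\fl_x$. The rest of the paper exploits this separation.

For the cosmology (\ref{orig}) one takes $\fd=\fg\ltimes\fg^*$ with its natural pairing, and
\be
\M_t(X+\xi,X+\xi)=\gamma(X,X)+\gamma^{-1}(\xi+bX,\xi+bX),\qquad X\in\fg,\ \xi\in\fg^* .
\label{genmet}
\ee
The choice $\fl=\fg^*$ returns the metric $\gamma$. The choice $\fl=\fg$ gives $\Sigma=\fg^*$ and
\be
\fl_y=\{X+F(y)X:\ X\in\fg\},\qquad \tilde g^{-1}=\gamma+(b+F)^T\gamma^{-1}(b+F),
\label{ly}
\ee
which is the inverse of the symmetric part of (\ref{natd}).

The Hubble function is replaced by the $d$ eigenvalues of $\frac12g^{-1}\dot g$, which we call the Hubble rates. They are defined at every point. Take for example $\gamma=h\delta$ and $b=0$, with $h=a^2$ and $H=\dot a/a$. Then $\tilde g^{-1}=h+F^TF/h$. On the kernel of $F(y)$, and on each plane where $F(y)$ has eigenvalues $\pm i\lambda$, we get respectively
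\be
\tilde g=\frac1h,\quad \tilde H=-H\qquad\text{and}\qquad \tilde g=\frac{h}{h^2+\lambda^2},\quad \tilde H=H\,\frac{\lambda^2-h^2}{\lambda^2+h^2}.
\label{rates}
\ee
The model of \cite{BM} has $\fg=su(2)$, $f^c_{ab}=\epsilon_{abc}$ and $\lambda=r=|y|$.

\section{Inflating directions in the dual phase}

In this section $\M_t$ is an arbitrary function of time. Fix a sequence of times $t_j$ and write $\M_j=\M_{t_j}$. We say that $m$ directions \emph{inflate} at $x$ if the $m$ largest eigenvalues of $g_{t_j}(x)$, measured with any fixed scalar product, tend to infinity. In the Abelian pre-big-bang phase, $d$ directions inflate at every point. For a Lie algebra $\fl$, we denote by $\ab(\fl)$ the largest dimension of an Abelian subalgebra.

We first show that all inflating directions, at all points, lie in one isotropic subspace. Fix a Euclidean norm on $\fd$, and let $\lambda_{A,j}$ and $v_{A,j}$ be the eigenvalues and orthonormal eigenvectors of $\M_j$. After passing to a subsequence, each $\lambda_{A,j}$ converges in $[0,\infty]$ and each $v_{A,j}$ converges to a vector $v_A$. Define
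\be
W={\rm span}\{v_A:\ \lambda_{A,j}\to0\}.
\ee
By (\ref{CS}), $W$ is isotropic. Every element of $W$ is the limit of a sequence $u_j$ with $\M_j(u_j,u_j)\to0$. Conversely, the limit of such a sequence has no component along the other $v_A$, so it lies in $W$.

Suppose that $m$ directions inflate at $x$. By (\ref{metric}), there are $m$-dimensional subspaces $V_j\subset\fl_x$ on whose unit spheres $\M_j$ tends uniformly to zero. Any limit point of the $V_j$ in the Grassmannian is contained in $W\cap\fl_x$. Therefore
\be
m\le\dim(W\cap\fl_x).
\label{count}
\ee

We next show that $W\cap\fl_x$ is Abelian for generic $x$. The argument is adapted from the one by which Duflo and Vergne \cite{DV} proved that generic coadjoint stabilizers are Abelian. The dimension of $W\cap\Ad_k\fl$ is the corank of a matrix which is analytic in $k$, and $D$ is connected. This dimension is thus equal to its minimum outside a proper analytic subset $Z\subset\Sigma$, which is closed, nowhere dense and of measure zero. Outside $Z$, the subspace $W\cap\fl_x$ depends smoothly on $x$.

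Let $x\notin Z$, let $u,v\in W\cap\fl_x$, and let $w\in\fd$ be arbitrary. For small $s$ there is a smooth curve
\be
u(s)=\Ad_{\exp(sw)}\,\ell(s)\in W,\qquad \ell(s)\in\fl_x,\qquad u(0)=u .
\ee
Its derivative is $u'(0)=[w,u]+\ell'(0)$. Both $W$ and $\fl_x$ are isotropic and contain $v$, so $v$ is orthogonal to $u'(0)\in W$ and to $\ell'(0)\in\fl_x$. It follows that
\be
\la w,[u,v]\ra=\la[w,u],v\ra=0 .
\ee
Since $w$ is arbitrary, $[u,v]=0$. As $\fl_x$ is isomorphic to $\fl$, (\ref{count}) gives $m\le\ab(\fl)$ outside $Z$.

Suppose now that $m=d$ on a set of positive measure. This set is not contained in $Z$, so the minimum of $\dim(W\cap\fl_x)$ is $d$. An isotropic subspace has dimension at most $d$, and hence $\fl_x=W$ for all $x$. Thus $\fl$ is an Abelian ideal, and (\ref{metric}) is an invariant metric on a group with Lie algebra $\fd/\fl$.

For the duals of the cosmology (\ref{orig}), the bound can be expressed in terms of $\fg$ alone. Assume that $\gamma(t_j)$ and $b(t_j)$ are bounded, as they are in a collapse without torsion. If $\xi\in W\cap\fg^*$, choose $X_j+\xi_j\to\xi$ with $\M_j(X_j+\xi_j,X_j+\xi_j)\to0$. Then $X_j\to0$, and (\ref{genmet}) gives $\xi_j+b(t_j)X_j\to0$, so that $\xi=0$. The projection $\fd\to\fg$ is therefore injective on $W$. It is a homomorphism, so it maps $W\cap\fl_x$ onto an Abelian subalgebra of $\fg$ of the same dimension. Hence $m\le\ab(\fg)$ outside $Z$, for every choice of $L$.

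This bound is reached. Let $\fa\subset\fg$ be Abelian of dimension $\ab(\fg)$, and let $\fa^\circ\subset\fg^*$ be its annihilator. The frame $\fl=\fa\oplus\fa^\circ$ is the Abelian dual along $\fa$. The conjugates of $\fl$ are the spaces $\fa'\oplus\fa'^\circ$ with $\fa'$ conjugate to $\fa$. If $b=0$ and $\gamma\to0$, then $\M_t\to0$ on $\fa'$, so $\dim\fa$ directions inflate everywhere. We have proved:

\begin{theorem}
Let $\M_t$ and the sequence $t_j$ be arbitrary.
\begin{enumerate}
\item[(a)] Outside a nowhere dense set of measure zero, at most $\ab(\fl)$ directions inflate on $D/L$.
\item[(b)] If all directions inflate on a set of positive measure, then $\fl$ is an Abelian ideal and the metric is spatially homogeneous.
\item[(c)] Let $\M_t$ come from a cosmology (\ref{orig}) with $\gamma$ and $b$ bounded. In every dual frame, at most $\ab(\fg)$ directions inflate outside a nowhere dense set of measure zero. If $b=0$ and $\gamma\to0$, this number is attained by an Abelian duality.
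\end{enumerate}
\end{theorem}

In four dimensions, $\ab(\fg)=3$ only for Bianchi I. It equals 1 for Bianchi VIII and IX, and 2 for the remaining types. The duals of a collapsing closed FLRW universe (type IX) have at most one inflating direction at a generic point. Those of the open universe (type V) have at most two. This holds for any matter content and any dilaton potential.

Dualizing a larger isometry group does not help. Such duals are dressing cosets \cite{KS2,SV}. One gauges an isotropic subalgebra $\ff\subset\fd$, and $\M_t$ is a generalized metric on $\ff^\perp/\ff$. Where $\ff\cap\fl_x=0$, the inverse metric is the restriction of $\M_t$ to $\fl_x\cap\ff^\perp$. We construct the limit subspace in $\ff^\perp/\ff$ as above and take for $W$ its preimage, which is isotropic in $\fd$. Then (\ref{count}) and the proof of (a) are unchanged. For the duals of $SO(4)/SO(3)$ and $SO(3,1)/SO(3)$, the condition $\ff\cap\fl_x=0$ holds generically, and $\ab(\fl)=2$.

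For the non-Abelian dual of $SU(2)$, the obstruction has a sharp form at finite time. From (\ref{ly}) we have
\be
\la X+F(y)X,\;Y+F(y')Y\ra=(y'-y)\cdot[X,Y].
\ee
Suppose that $\tilde g\ge A^2\delta$ at both $y$ and $y'$. Choose orthonormal $X,Y$ with $[X,Y]$ parallel to $y'-y$. Then (\ref{CS}) gives
\be
|y-y'|\le A^{-2}.
\label{diam}
\ee
For any $\gamma$ and $b$, the set on which all three scale factors are at least $A$ thus has comoving diameter at most $A^{-2}$. By (\ref{rates}), the ball $r\le h$ of \cite{BM} saturates this bound when $h=1/(2A^2)$.

\section{The dual phase near the singularity}

We now determine what each observer sees as $t\to0^-$. Let $T_A=(T_a,T^a)$ be a basis of $\fd$ in which the only non-zero pairings are $\la T_a,T^b\ra=\delta_a^b$. Write $[T_A,T_B]=f^C_{AB}T_C$, and let $(\,,)$ be the Euclidean product in which this basis is orthonormal. Given exponents $p_a$, set $q_A=(p_a,-p_a)$ and $S_\tau={\rm diag}(\tau^{q_A})$. We call the singularity \emph{Kasner-like} if, for some such basis and some $\nu>0$,
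\begin{align}
&\M_t(u,v)=\big(S_{|t|}u,\,N_tS_{|t|}v\big),\qquad (t\partial_t)^i(N_t-1)\to0\quad(i=0,1,2),\label{K1}\\
&|p_a|<1,\qquad q_A+q_B-q_C\le1-\nu\quad\text{whenever } f^C_{AB}\ne0 .\label{K2}
\end{align}
These conditions do not involve $L$, so they hold in all dual frames or in none. For a diagonal model (\ref{orig}) with $b=0$, (\ref{K1}) says that the scale factors behave as $|t|^{p_a}$. The last condition in (\ref{K2}) becomes $p_a+p_b-p_c<1$ whenever $f^c_{ab}\neq0$, which is the usual condition for the spatial curvature to be negligible \cite{DHS}. For an isotropic collapse, (\ref{K2}) reduces to $0<p<1$.

We begin by attaching exponents to each point $x$. Order the $T_A$ by increasing $q_A$, and choose a basis $u_1,\dots,u_d$ of $\fl_x$ in echelon form. Let $-\tilde p_i(x)$ be the smallest exponent $q_A$ which occurs in $u_i$, and let $u_i^0$ be the part of $u_i$ with this exponent. The $u_i^0$ are linearly independent, and $\tau^{\tilde p_i}S_\tau u_i\to u^0_i$ as $\tau\to0$. Hence
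\be
S_\tau\fl_x\longrightarrow\fl^0_x={\rm span}(u_1^0,\dots,u_d^0).
\label{l0}
\ee
Since $S_\tau$ preserves the pairing, $\fl_x^0$ is Lagrangian. It is also invariant under $S_\tau$. Its components of exponents $q$ and $-q$ are therefore the annihilators of each other. This has two consequences. The $\tilde p_i(x)$ are the $p_a$, up to order and changes of sign. Moreover, the Euclidean complement $\mathfrak m_x$ of $\fl^0_x$ has orthonormal coordinates $z_i$ on which $S_\tau$ acts by $\tau^{\tilde p_i(x)}$. The echelon form also gives
\be
\#\{i:\ \tilde p_i(x)<0\}=\dim(\fl_x\cap\fd_+),\qquad \fd_+={\rm span}\{T_A:\ q_A>0\}.
\label{neg}
\ee

The exponents jump from one point to another, so we must control the motion of an observer. Let $x(t)$ be a causal curve defined up to $t=0$. By (\ref{metric}), $\dot x=\varrho_x(w(t))$ with $\M_t(w,w)\le1$. Then (\ref{K1}) gives
\be
|w^A(t)|\le{\rm const}\cdot|t|^{-q_A},
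\ee
which is integrable. The solutions of $\dot k=wk$ in $D$ thus have a limit at $t=0$, and we choose the one with $k(0)=1$. It follows that $x(t)=k(t)x_*$, where $x_*=\lim_{t\to0}x(t)$ is the endpoint of the curve.

For fixed $\tau$, the matrix $U(t)=S_\tau\Ad_{k(t)}S_\tau^{-1}$ satisfies $U(0)=1$ and
\be
\dot U=\big(S_\tau\,\ad_{w(t)}\,S_\tau^{-1}\big)U,\qquad \big(S_\tau\,\ad_{w}\,S_\tau^{-1}\big)^C{}_B=\sum_Af^C_{AB}\,w^A\,\tau^{q_C-q_B}.
\ee
The absolute value of each term, integrated over $-\tau<t<0$, is of order $\tau^{1-q_A-q_B+q_C}\le\tau^\nu$. Gronwall's inequality gives $U(-\tau)=1+O(\tau^\nu)$. Together with (\ref{l0}), this yields
\be
S_\tau\,\fl_{x(-\tau)}=U(-\tau)\,S_\tau\,\fl_{x_*}\longrightarrow\fl^0_{x_*}.
\label{along}
\ee

Finally, we magnify space-time around the observer. Introduce coordinates $\hat t<0$ and $z\in\mathfrak m_{x_*}$ by
\be
t=\tau\hat t,\qquad x=e^{\zeta}\,x(-\tau),\qquad \zeta=\tau S_\tau^{-1}z .
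\label{chart}
\ee
The matrix $J=S_\tau\,\ad_\zeta\,S_\tau^{-1}$ is linear in $z$, with coefficients $f^C_{AB}\tau^{1-q_A-q_B+q_C}=O(\tau^\nu)$. We have $\fl_x=e^{\ad_\zeta}\fl_{x(-\tau)}$ and $(de^\zeta)e^{-\zeta}=\frac{e^{\ad_\zeta}-1}{\ad_\zeta}\,d\zeta$. Inserting these into (\ref{metric}) gives the exact expression
\be
\frac{ds^2}{\tau^2}=-d\hat t^{\,2}+\min_{u\in S_\tau\fl_{x(-\tau)}}\Big\|S_{|\hat t|}\Big(\frac{e^J-1}{J}\,dz+e^Ju\Big)\Big\|^2_{N_{\tau\hat t}},
\ee
where $\|v\|_N^2=(v,Nv)$. The minimum of a positive definite quadratic form over an affine subspace depends smoothly on the form and on the subspace. As $\tau\to0$ we have $J\to0$, the matrix $N_{\tau\hat t}$ tends to 1 with two derivatives in $\hat t$, and the subspace converges by (\ref{along}). In the limit, $S_{|\hat t|}dz$ is orthogonal to $S_{|\hat t|}\fl^0_{x_*}$, so the minimum is reached at $u=0$. We conclude:

\begin{theorem}
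Assume (\ref{K1}) and (\ref{K2}). In every dual frame, every causal curve which reaches $t=0$ has an endpoint $x_*\in\Sigma$. In the coordinates (\ref{chart}) centred on this curve,
\be
\frac{ds^2}{\tau^2}\longrightarrow-d\hat t^{\,2}+\sum_{i=1}^d|\hat t|^{2\tilde p_i(x_*)}dz_i^2
\label{limit}
\ee
in $C^2$ on compact sets. The exponents $\tilde p_i(x_*)$ are the $p_a$ up to order and signs, and the number of negative ones is given by (\ref{neg}).
\end{theorem}

The limit (\ref{limit}) is an Abelian dual of the Kasner metric with exponents $p_a$. The endpoint of the observer decides which directions are dualized. Since the convergence is $C^2$, along the curve we have $t\tilde H_i\to\tilde p_i$ and
\be
t^4R_{MNPQ}R^{MNPQ}\longrightarrow4\sum_i\tilde p_i^2(1-\tilde p_i)^2+4\sum_{i<j}\tilde p_i^2\tilde p_j^2 .
\ee
This is positive unless all the $p_a$ vanish. No Poisson-Lie duality removes such a singularity, even for a single observer.

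Consider the non-Abelian dual of a model which collapses in all directions, so that $\fd_+=\fg$. By (\ref{ly}) and (\ref{neg}), the number of negative exponents at $y$ is $\dim\ker F(y)$. Its generic value is the index of $\fg$, which is the rank when $\fg$ is semisimple.

This completes the picture of \cite{BM}. The closed radiation universe has $p=1/2$, as we verify in the next section. An observer who ends at $y=0$ sees the exponents $(-\frac12,-\frac12,-\frac12)$. Such an observer obeys $r\le\int_t^0\sqrt h\,dt'=O(|t|^{3/2})$, and so lies deep in the zone $r\ll h$ at late times. Every other observer leaves this zone and sees $(-\frac12,\frac12,\frac12)$. The open radiation universe also has $p=1/2$. With $[T_1,T_2]=T_2$ and $[T_1,T_3]=T_3$, its dual metric is given by (\ref{rates}) with $\lambda^2=y_2^2+y_3^2$. Three directions inflate on the line $y_2=y_3=0$, and one inflates elsewhere.

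\section{A global non-Abelian pre-big-bang phase}

Theorem 1 leaves room for three inflating directions if there are extra dimensions. Let $\mathsf G$ be compact and semisimple, of dimension $d$ and rank $n$. Take $\delta$ proportional to minus the Killing form, so that its Ricci tensor is $\kappa\delta$ with $\kappa>0$. We set $\gamma=a^2\delta$ and $b=0$, and include a fluid of density $\rho$ and pressure $P$. With $\Phi=\Ph-d\ln a$, the equations (\ref{eom}) become
\be
\ddot\Phi-dH^2=e^\Ph\rho,\qquad \dot H-H\dot\Phi+\frac{\kappa}{a^2}=e^\Ph P,\qquad 2\ddot\Phi-\dot\Phi^2-dH^2=\frac{d\kappa}{a^2}.
\label{fried}
\ee
We use two standard solutions, written in terms of the angle $\theta$ defined by $dt=-a\,d\theta/\sqrt{(d-1)\kappa}$, with $t=0$ at $\theta=0$. The first is the radiation solution, defined for $0<\theta<2\pi$:
\be
a^{d-1}=a_0^{d-1}\sin^2\frac\theta2,\qquad \Ph=\Ph_0,\qquad \rho=dP=\frac{d\kappa\,e^{-\Ph_0}}{2a^2\sin^2(\theta/2)}.
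\label{rad}
\ee
For $d=3$ it is the solution of \cite{BM}. The second is the vacuum solution, defined for $0<\theta<\pi$:
\be
a^{d-1}=a_0^{d-1}\sin\theta\,\tan^{\sqrt d}\frac\theta2,\qquad e^{\Ph}=e^{\Ph_0}\tan^{\sqrt d}\frac\theta2,\qquad\rho=P=0 .
\label{vac}
\ee
It is checked by inserting into (\ref{fried}) the derivatives
\be
\frac{d\ln a}{d\theta}=\frac{\cos\theta+\sqrt d}{(d-1)\sin\theta},\qquad \frac{d\Phi}{d\theta}=-\frac{d\cos\theta+\sqrt d}{(d-1)\sin\theta}.
\ee
In both cases $a/\theta^{s}$ and $|t|/\theta^{s+1}$ are analytic in $\theta^2$ and non-zero at $\theta=0$, with $s=2/(d-1)$ and $s=1/(\sqrt d-1)$ respectively. Hence $a/|t|^p$ is a convergent series in $|t|^{2/(s+1)}$, where
\be
p=\frac{2}{d+1}\quad\text{(radiation)},\qquad p=\frac1{\sqrt d}\quad\text{(vacuum)}.
\ee
After a constant rescaling of the basis, (\ref{K1}) and (\ref{K2}) are satisfied.

The dual (\ref{natd}) is smooth on all of $\fg^*$. We identify $\fg^*$ with $\fg$ by $\delta$, so that $F(y)=\pm\ad_y$. A regular point is written $y=\Ad_k\mu$, where $k\in\mathsf G$ and $\mu$ lies in the open Weyl chamber of a Cartan subalgebra $\ft$. Then $dy=\Ad_k(d\mu+[\Omega,\mu])$ with $\Omega=k^{-1}dk$. On the plane of the positive root $\alpha$, the map $\ad_\mu$ is $\alpha(\mu)$ times a rotation by a right angle. Let $\Omega_\alpha$ be the component of $\Omega$ in this plane. From (\ref{rates}) we obtain
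\begin{align}
d\tilde s^2&=-dt^2+\frac{|d\mu|^2}{a^2}+a^2\sum_{\alpha>0}\frac{\alpha(\mu)^2}{\alpha(\mu)^2+a^4}\,|\Omega_\alpha|^2,\label{dualG}\\
e^{\tilde\Ph}&=e^{\Ph}a^{-2n}\prod_{\alpha>0}\big(\alpha(\mu)^2+a^4\big)^{-1}.\label{dualphi}
\end{align}

The structure constants are traceless, so the result of \cite{BM1} applies. The original model has $\bar\beta^{(B)}=0$ and $\bar\beta^{(G)}_{ab}=e^\Ph Ph\,\delta_{ab}$. The dual therefore solves (\ref{eom}) with the sources
\be
e^{\tilde\Ph}\tilde\rho=e^\Ph\rho,\qquad e^{\tilde\Ph}\big(T^{(\tilde G)}+T^{(\tilde B)}\big)_{ij}=e^\Ph P\;h\,\partial_h\big(\tilde g+\tilde B\big)_{ij},
\label{sources}
\ee
and no mixed components. In the radiation case the pressure is $-\tilde\rho/d$ along $\ft$. It tends to $+\tilde\rho/d$ in the other directions, at every regular point. In the vacuum case there are no sources.

The adjoint action of $\mathsf G$ is an isometry of the dual. The subspace $\ft$ is the fixed set of a maximal torus, so $\{(t,y):y\in\ft\}$ is totally geodesic. For $y\in\ft$ we have $\ft\subset\ker F(y)$, and the induced metric is exactly
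\be
-dt^2+a^{-2}(t)\,|d\mu|^2,\qquad\mu\in\ft\simeq\mathbb R^n .
\label{leaf}
\ee
Every point of $\fg$ belongs to a Cartan subalgebra. Scale factor duality thus holds exactly, through every point and at all times, in $n$ directions. As $t\to0^-$ their Hubble rate grows like $p/|t|$, and their comoving Hubble radius shrinks like $|t|^{1+p}$.

The other directions form the orbits of $\mathsf G$. Wherever all $\alpha(\mu)\ge a^2/\varepsilon$, (\ref{dualG}) differs by a relative error of at most $\varepsilon^2$ from the product of (\ref{leaf}) with a fixed compact flag manifold scaled by $a$. The remaining points lie within a proper distance of order $a/\varepsilon$ from the walls of the chamber, and this distance tends to zero. The region of validity therefore grows to cover all regular points, whereas the zone of \cite{BM} shrinks to one point.

The effective dilaton in $n+1$ dimensions is defined by multiplying $e^{-\tilde\Ph}$ by the volume of the orbit. From (\ref{dualG}) and (\ref{dualphi}), it factorizes exactly:
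\be
e^{\Ph_{\rm eff}}={\rm const}\cdot e^\Ph\,a^{-(d+n)}\prod_{\alpha>0}\alpha(\mu)^{-2}.
\label{eff}
\ee
Its time dependence is that of the Abelian dual of a torus along $n$ directions. The proper gradient of $\Ph_{\rm eff}$ is proportional to $a$, so it is diluted by the inflation.

For the superstring we need $d=9$. The only compact simple Lie algebras of dimension at most nine are $su(2)$ and $su(3)$, of dimensions 3 and 8. Hence $\fg=su(2)^3$ and $n=3$. With $f^c_{ab}=\epsilon_{abc}$ in each factor, $\kappa=1/2$ and the dual is
\be
d\tilde s^2=-dt^2+\sum_{i=1}^3\Big[\frac{dr_i^2}{a^2}+\frac{a^2r_i^2}{r_i^2+a^4}\,ds^2(S_i^2)\Big],\qquad \tilde B=-\sum_{i=1}^3\frac{r_i^3}{r_i^2+a^4}\,{\rm vol}(S_i^2).
\label{ten}
\ee
Its behaviour as $t\to0^-$, at every point with $r_1r_2r_3\ne0$, is the following.
\begin{center}
\begin{tabular}{lccc}
 & three directions $r_i$ & six sphere directions & $e^{\Ph_{\rm eff}}$\\ \hline
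radiation & $|t|^{-1/5}$ & $|t|^{1/5}$ & $|t|^{-12/5}$\\
vacuum & $|t|^{-1/3}$ & $|t|^{1/3}$ & $|t|^{-2}$
\end{tabular}
\end{center}
Combining these formulas with Theorem 2, we arrive at:

\begin{theorem}
The non-Abelian duals of (\ref{rad}) and (\ref{vac}) are smooth solutions of (\ref{eom}) with the sources (\ref{sources}). Through each of their points passes a totally geodesic flat FLRW space-time with $n$ spatial dimensions and scale factor $1/a$. Every observer who ends at a regular point sees exactly $n$ directions inflate as $|t|^{-p}$ and $d-n$ directions shrink as $|t|^{p}$. All other observers see more than $n$ directions inflate. In ten space-time dimensions, $n=3$.
\end{theorem}

The number three does not depend on the isotropy of the original solution. By (\ref{neg}), it is obtained for any Kasner-like collapse of $SU(2)^3$ with $\fd_+=\fg$. By Theorem 1, no time dependence can give more, since $\ab(su(2)^3)=3$.

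\section{Discussion}

The global problem raised in \cite{BM} has a negative answer in four dimensions and a positive one in ten. In four dimensions, the dual of the closed universe inflates in all directions only around one point, and (\ref{diam}) shows that no choice of matter can do better. This point resembles the spikes of inhomogeneous cosmology \cite{RW}, where the Kasner exponents jump. A homogeneous analogue of the generic behaviour is the anisotropy caused by a time-dependent antisymmetric tensor \cite{CLW}. The resemblance between the non-Abelian dual of $SU(2)$ at large $r$ and an Abelian dual is also familiar from holography \cite{LN}. Theorem 2 proves a statement of this kind for all Poisson-Lie duals and all observers.

In ten dimensions the same mechanism produces a dimensional reduction. The exponents in our table, and the opposite pressures in the two sets of directions, are those of well-known toroidal models \cite{GSV,GV}. On a torus, one chooses by hand which three directions to dualize. Here the original universe collapses at the same rate in all nine directions, and the whole group is dualized. The splitting into three and six follows from the requirement that the group be compact and semisimple.

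Our results have definite limits. We have used the duality map and the field equations at lowest order in $\alpha'$. Theorem 1 survives any correction to the evolution of $\M_t$, but it does not cover corrections to the relation (\ref{metric}). The dual fluid is defined by (\ref{sources}) and is not derived from a microscopic model, a reservation which does not concern the vacuum solution. We have not studied inhomogeneous perturbations. Above all, we have not obtained a graceful exit, and Theorem 2 shows that duality alone cannot provide one. The same theorem shows that each observer approaches the string curvature scale in a geometry which is locally that of a Bianchi I model. It would be interesting to know whether the regular solutions proposed in that setting \cite{GV23} extend to (\ref{ten}).

\end{document}
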